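\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\SD}{\mathit{SD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Proving the Incompatibility of Efficiency and Strategyproofness\\ with Eight Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rule that turns ordinal preferences into a lottery should not waste welfare and should not reward lying. Brandl, Brandt, Eberl, and Geist showed that no anonymous and neutral rule meets even weak versions of both requirements once there are four agents and four alternatives. Their computer-generated proof involves 47 preference profiles and was later shortened by Brandt and Lederer. We give a self-contained proof of the full theorem that uses eight profiles up to renaming. Its main argument takes about a page, applies strategyproofness ten times, and contains no case distinction. In seven of the eight profiles, efficiency serves only to discard one Pareto-dominated alternative.
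\end{abstract}

\section{Introduction}

Lotteries allow a group to resolve disagreement without favoring any agent or alternative. A rule that selects a lottery on the basis of ordinal preferences is called a \emph{social decision scheme (SDS)}. \citet{Gibbard} showed that, for linear preferences, only random dictatorships avoid Pareto-dominated alternatives and make truthful reporting optimal for every utility function. A weaker requirement, studied by \citet{PS} and \citet{BM}, only forbids lies that pay off no matter what the liar's utility function is. Efficiency can be defined in the same spirit, by forbidding lotteries that admit a Pareto improvement no matter what the agents' utility functions are.

\citet{BBEG} proved that, when agents may express indifferences, these two requirements cannot be met by an anonymous and neutral SDS. They found their proof with an SMT solver and verified it in Isabelle/HOL. It combines 94 constraints on 47 profiles. \citet{BL} subsequently gave a much shorter proof that can be checked by hand.

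This paper gives a proof with eight profiles. The argument starts from a profile at which symmetry and efficiency force an even-chance lottery between two alternatives $a$ and $b$. From there, two short chains of unilateral deviations lead to the same final profile. The first chain shows that the outcome at this profile lies in $\{a,c\}$ for a third alternative $c$. The second shows that an agent who prefers $a$ to $c$ can enforce $a$. Hence $a$ is selected with certainty. An agent who ranks $a$ last can then manipulate by moving to a profile that we have already analyzed.

\section{The Model}

There is a finite set $A$ of $m$ alternatives and a set $N=\{1,\dots,n\}$ of agents. Each agent $i$ reports a \emph{preference relation} $\succsim_i$, a complete and transitive relation on $A$ with strict part $\succ_i$. We specify it by listing its indifference classes from best to worst. Thus $b,a,\{c,d\}$ has \emph{top class} $\{b\}$ and \emph{bottom class} $\{c,d\}$. A \emph{profile} $R=(\succsim_1,\dots,\succsim_n)$ consists of one report per agent.

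\subsection{Social Decision Schemes}

A \emph{lottery} $p$ is a probability distribution on $A$. We write $p(X)$ for the probability of a set $X\subseteq A$ and $\supp(p)$ for the set of alternatives with positive probability. An alternative is identified with the lottery that selects it with certainty.

An SDS $f$ assigns a lottery $f(R)$ to every profile $R$. It is \emph{anonymous} if reordering the agents never changes this lottery. It is \emph{neutral} if $f(\pi(R))(\pi(x))=f(R)(x)$ for every profile $R$, alternative $x$, and permutation $\pi$ of $A$, where $\pi(R)$ results from renaming the alternatives in $R$ according to $\pi$. Agent $i$ \emph{can obtain} a lottery $q$ at $R$ if $q=f(R')$ for a profile $R'$ that differs from $R$ at most in the report of $i$.

\subsection{Efficiency and Strategyproofness}

A utility function $u_i\colon A\to\mathbb R$ is \emph{consistent} with $\succsim_i$ if $u_i(x)\ge u_i(y)$ holds exactly when $x\succsim_i y$. Lotteries are evaluated by expected utility, $u_i(p)=\sum_{x\in A}p(x)u_i(x)$. Given $u=(u_1,\dots,u_n)$, a lottery $p$ is \emph{$u$-dominated} if some lottery $q$ satisfies $u_i(q)\ge u_i(p)$ for all agents $i$, with at least one strict inequality.

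\begin{definition}
An SDS $f$ is \emph{efficient} if there is no profile $R$ such that $f(R)$ is $u$-dominated for every tuple $u$ of utility functions consistent with $R$.
\end{definition}

\begin{definition}
An SDS $f$ is \emph{strategyproof} if there is no profile $R$ at which an agent $i$ can obtain a lottery $q$ such that $u_i(q)>u_i(f(R))$ for every $u_i$ consistent with $\succsim_i$.
\end{definition}

These are the axioms of \citet{BBEG}. They are also known as $\SD$-efficiency and weak $\SD$-strategyproofness, where $\SD$ abbreviates stochastic dominance.

\section{The Result}

We prove the following theorem in its original generality.

\begin{theorem}[\citealp{BBEG}]\label{thm:main}
Let $m\ge4$ and $n\ge4$. No SDS is simultaneously anonymous, neutral, efficient, and strategyproof.
\end{theorem}

The proof in Section~\ref{sec:proof} relies on no earlier result. We first describe how it relates to previous work and which ideas it shares with that work.

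\subsection{Related Results for Social Choice}\label{sec:related}

Theorem~\ref{thm:main} was preceded by versions for special classes of SDSs: those that depend only on the majority relation \citep{ABB13}, those that depend only on the weighted majority relation \citep{ABB14}, and those that extend random dictatorship \citep{BBS}.

The closest earlier work is the proof by \citet[Theorem~5]{BL}, which uses 13 profiles. The first half of our argument follows a plan that appears both there and in the appendix of \citet{BBEG}. One starts from a symmetric profile, reaches a profile at which an agent receives only his least preferred alternatives, and then lets this agent change his report. Our starting profile is Example~1 of \citet{BBEG} with $c$ and $d$ exchanged, and the reduction to four agents and four alternatives is also theirs.

\citet[Theorem~4 and Corollary~4]{Brandt} recently proved a stronger theorem, which dispenses with neutrality and weakens anonymity. He derives it from general results on nominating and decisive coalitions. Rules (T) and (B) below are the single-agent form of his Lemma~1. Our Step~5 is a symmetric counterpart of the argument in his Section~4.1, which forces a single outcome by confining it to two overlapping pairs.

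Our contribution is a choice of profiles for which the argument closes quickly. The third profile is already symmetric, a two-way comparison in Step~7 joins the two chains, and the second profile is reused for the final contradiction.\footnote{We were unable to consult the complete appendices of \citet{BL} and \citet{Brandt}. The count of 13 is quoted from memory and may include renamed copies of a profile. We claim no priority for any individual step, and we have not determined how short Brandt's argument becomes when specialized to anonymous and neutral SDSs.}

\subsection{Related Results for Assignment}

Conflicts between efficiency, incentives, and fairness are also known for the random assignment of objects \citep{Zhou,BM,KS}. Those results concern a restricted domain and impose stronger incentive or fairness conditions. Our proof, like Theorem~\ref{thm:main} itself, concerns the unrestricted domain of weak preferences.

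\section{Proving the Result}\label{sec:proof}

We reduce the theorem to $m=n=4$, record the consequences of the axioms that we need, and then apply them to eight profiles.

\begin{lemma}\label{lem:reduction}
If an SDS satisfies the four axioms of Theorem~\ref{thm:main} for some $m\ge4$ and $n\ge4$, then some SDS satisfies them for $m=n=4$.
\end{lemma}

\begin{proof}
Let $f$ be such an SDS, and fix a set $A'\subseteq A$ of four alternatives. Given a profile $R$ of agents $1,\dots,4$ on $A'$, define $\widehat R$ as follows. These four agents append $A\setminus A'$, if it is nonempty, as a new bottom class. All other agents are completely indifferent.

Moving probability from $A\setminus A'$ to $A'$ benefits the first four agents and leaves the others unaffected, for all consistent utility functions. By efficiency, $f'(R)=f(\widehat R)$ is therefore a lottery on $A'$.

The map $R\mapsto\widehat R$ commutes with permutations of the four agents and of $A'$, so $f'$ is anonymous and neutral. Utility functions consistent with $\widehat R$ restrict to utility functions consistent with $R$, and they are constant for the additional agents. Hence a violation of efficiency or strategyproofness by $f'$ at $R$ would be a violation by $f$ at $\widehat R$.
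\end{proof}

\subsection{Anonymity and Neutrality}

A permutation $\pi$ of $A$ is a \emph{symmetry} of $R$ if $\pi(R)$ equals $R$ up to the order of the agents. In this case, every anonymous and neutral SDS $f$ satisfies
\[
f(R)(x)=f(R)(\pi(x))\qquad\text{for all }x\in A.
\]

\subsection{Stochastic Dominance}

The \emph{upper contour sets} of agent $i$ are the sets $\{y\in A: y\succsim_i x\}$ for $x\in A$. We write $q\succsim_i^{\SD}p$ if $q(U)\ge p(U)$ for each such set $U$, and $q\succ_i^{\SD}p$ if, in addition, one of these inequalities is strict. The set $A$ itself can be ignored in these comparisons.

\begin{lemma}\label{lem:rules}
Let $f$ be efficient and strategyproof, let $R$ be a profile, and let $p=f(R)$.
\begin{itemize}
\item[\textup{(E)}] No lottery $q$ satisfies $q\succsim_i^{\SD}p$ for all agents $i$ and $q\succ_i^{\SD}p$ for some agent $i$.
\item[\textup{(P)}] If $x\succsim_i y$ for all agents $i$ and $x\succ_i y$ for some agent $i$, then $p(y)=0$.
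\item[\textup{(S)}] No agent $i$ can obtain a lottery $q$ with $q\succ_i^{\SD}p$.
\item[\textup{(T)}] If an agent can obtain a lottery supported in his top class, then $p$ is supported in this class.
\item[\textup{(B)}] If $p$ is supported in an agent's bottom class, then so is every lottery that he can obtain.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_1\subsetneq\dots\subsetneq U_k=A$ be the upper contour sets of agent $i$. A consistent utility function $u_i$ takes values $v_1>\dots>v_k$ on the corresponding indifference classes, and summation by parts gives
\[
u_i(q)-u_i(p)=\sum_{j=1}^{k-1}(v_j-v_{j+1})\bigl(q(U_j)-p(U_j)\bigr).
\]
This is nonnegative if $q\succsim_i^{\SD}p$ and positive if $q\succ_i^{\SD}p$, which proves (E) and (S). For (P), apply (E) to the lottery that moves the probability of $y$ to $x$.

A lottery supported in the top class gives probability $1$ to every $U_j$, so it strictly dominates every lottery not supported there. A lottery supported in the bottom class gives probability $0$ to $U_1,\dots,U_{k-1}$, so it is strictly dominated by every lottery not supported there. Thus (T) and (B) follow from (S).
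\end{proof}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, we may assume that $n=4$ and $A=\{a,b,c,d\}$. Suppose that $f$ satisfies all four axioms, and write $p_k=f(R_k)$ for the following profiles.

\begin{center}
\begin{tabular}{cllll}
\toprule
Profile & Agent 1 & Agent 2 & Agent 3 & Agent 4\\
\midrule
$R_1$ & $\{a,d\},\{b,c\}$ & $\{b,c\},\{a,d\}$ & $\{a,c\},b,d$ & $\{b,d\},a,c$\\
\midrule
$R_2$ & $\{a,d\},\{b,c\}$ & $\{b,c\},\{a,d\}$ & $\{a,c\},b,d$ & $b,a,\{c,d\}$\\
$R_3$ & $\{a,d\},\{b,c\}$ & $\{b,c\},\{a,d\}$ & $c,a,\{b,d\}$ & $b,a,\{c,d\}$\\
$R_4$ & $\{a,d\},\{b,c\}$ & $\{b,c\},a,d$ & $c,a,\{b,d\}$ & $b,a,\{c,d\}$\\
$R_5$ & $a,b,\{c,d\}$ & $\{b,c\},a,d$ & $c,a,\{b,d\}$ & $b,a,\{c,d\}$\\
\midrule
$R_6$ & $\{a,d\},\{b,c\}$ & $\{b,c\},\{a,d\}$ & $\{a,c\},b,d$ & $\{a,b\},c,d$\\
$R_7$ & $\{a,d\},\{b,c\}$ & $c,b,\{a,d\}$ & $\{a,c\},b,d$ & $\{a,b\},c,d$\\
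\midrule
$R_8$ & $\{a,d\},\{b,c\}$ & $c,b,\{a,d\}$ & $\{a,c\},b,d$ & $b,a,\{c,d\}$\\
\bottomrule
\end{tabular}
\end{center}

In each of $R_2,\dots,R_8$, all agents weakly prefer $a$ to $d$, and agent~4 does so strictly. By (P), we have $p_k(d)=0$ for all $k\ge2$.

\step{Step 1: $p_1=\half a+\half b$.}
The permutation $(a\,b)(c\,d)$ is a symmetry of $R_1$, so $p_1(a)=p_1(b)$ and $p_1(c)=p_1(d)$. Both $p_1$ and $\half a+\half b$ therefore give probability $\half$ to every agent's top class. The only other proper upper contour sets are $A\setminus\{d\}$ for agent~3 and $A\setminus\{c\}$ for agent~4. The lottery $\half a+\half b$ gives probability $1$ to both, so (E) forces $p_1(c)=p_1(d)=0$.

\step{Step 2: $p_2(b)\ge\half$.}
At $R_2$, agent~4 can obtain $p_1$, which gives probability $\half$ to $\{b\}$ and probability $1$ to $\{a,b\}$. If $p_2(b)<\half$, this would violate (S).

\step{Step 3: $p_3=\half b+\half c$.}
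At $R_2$, agent~3 can obtain $p_3$. Both $p_2$ and $p_3$ give probability $1$ to $\{a,b,c\}$, so (S) requires $p_3(\{a,c\})\le p_2(\{a,c\})$. Hence $p_3(b)\ge p_2(b)\ge\half$. Since $(b\,c)$ is a symmetry of $R_3$, we also have $p_3(c)\ge\half$.

\step{Step 4: $\supp(p_5)\subseteq\{b,c\}$.}
At $R_4$, agent~2 can obtain $p_3$, so (T) gives $\supp(p_4)\subseteq\{b,c\}$. This set is the bottom class of agent~1 at $R_4$, and he can obtain $p_5$. The claim follows from (B).

\step{Step 5: $p_6=a$.}
At $R_6$, agent~4 can obtain $p_1$, so (T) gives $\supp(p_6)\subseteq\{a,b\}$. Since $(b\,c)$ is a symmetry of $R_6$, we have $p_6(b)=p_6(c)=0$.

\step{Step 6: $p_7=a$.}
At $R_6$, the outcome lies in the bottom class $\{a,d\}$ of agent~2, who can obtain $p_7$. The claim follows from (B) and $p_7(d)=0$.

\step{Step 7: $\supp(p_8)\subseteq\{a,c\}$.}
Exchanging $a$ and $b$ in $R_5$ and reversing the order of the agents yields the profile
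\[
R_5'\colon\qquad a,b,\{c,d\}\qquad c,b,\{a,d\}\qquad \{a,c\},b,d\qquad b,a,\{c,d\}.
\]
By Step~4, the lottery $q=f(R_5')$ is supported in $\{a,c\}$. The profiles $R_5'$ and $R_8$ differ only in the report of agent~1. At $R_8$, his only proper upper contour set is $\{a,d\}$, so (S) gives $p_8(a)\ge q(a)$. If $p_8(b)>0$, then also $p_8(\{a,b\})>q(a)=q(\{a,b\})$, and agent~1 would violate (S) at $R_5'$ by obtaining $p_8$. Hence $p_8(b)=0$.

\step{Step 8: the contradiction.}
At $R_8$, agent~4 can obtain $p_7=a$. He strictly prefers $a$ to $c$, so Step~7 and (S) imply $p_8=a$. This outcome lies in the bottom class $\{a,d\}$ of agent~2, who can obtain $p_2$. By (B), $p_2(b)=0$, contradicting Step~2.
\end{proof}

\section{Conclusion}

We have proved Theorem~\ref{thm:main} with eight profiles, three symmetries, one renaming, and ten applications of strategyproofness. Table~\ref{tab:profiles} compares the number of profiles with earlier proofs.

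\begin{table}[ht]
\centering
\begin{tabular}{llr}
\toprule
Proof & Statement & Profiles\\
\midrule
\citet{BBEG} & Theorem~\ref{thm:main} & 47\\
\citet{BL} & Theorem~\ref{thm:main} & 13\\
\citet{BBS} & Extensions of random dictatorship only & 13\\
Section~\ref{sec:proof} & Theorem~\ref{thm:main} & 8\\
\bottomrule
\end{tabular}
\caption{Number of profiles used. Our count becomes nine if the renamed copy $R_5'$ is counted separately. See Section~\ref{sec:related} regarding the second row.}
\label{tab:profiles}
\end{table}

The proof also locates the conflict. After Step~1, efficiency enters only through (P). Hence, for $m=n=4$, every anonymous, neutral, and strategyproof SDS that avoids Pareto-dominated alternatives returns an inefficient lottery at the particular profile $R_1$. \citet{BBEG} use this profile to illustrate the inefficiency of random serial dictatorship, and no other SDS with these four properties can repair that failure. We do not know whether fewer than eight profiles suffice.

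\end{document}
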